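\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\As}{As}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ql}{\QQ_\ell}
\newcommand{\Zl}{\ZZ_\ell}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
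\newcommand{\cO}{\mathcal{O}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uPi}{\underline{\Pi}}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the pole criterion for $p$-adic Asai $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F41, 11F67, 11F70}

\begin{document}

\begin{abstract}
 Loeffler and Zerbes proved that the improved $p$-adic Asai $L$-function of a Hilbert newform has a pole exactly when the associated representation is distinguished. We give a simpler proof, in which a relation between two values of a local functional replaces the theory of the complex Asai $L$-function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: the complex period}

Fix a real quadratic field $F$. A unitary cuspidal automorphic representation $\Pi$ of $\GL_2(\AA_F)$ is \emph{distinguished} if its central character is trivial on the ideles $\AA^\times$ of $\QQ$, and some form in $\Pi$ has non-zero integral over $\AA^\times \GL_2(\QQ)\backslash \GL_2(\AA)$. The complex Asai $L$-function detects this property.

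\begin{theorem}[Flicker \cite{Fli88}]\label{thm:flicker}
 Suppose the central character of $\Pi$ is trivial on $\AA^\times$. Then $\Pi$ is distinguished if and only if $L_{\As}(\Pi,s)$ has a pole at $s=1$.
\end{theorem}

The definition allows any form in $\Pi$, whereas arithmetic constructions produce the period of one particular form, built from the newform. So one needs to know that this form is a \emph{test vector}: if its period vanishes, then all periods vanish.

\subsection{The $p$-adic case}

Suppose $\Pi$ is holomorphic of weight $(k,k)$, and ordinary at a split prime $p$. Building on their work with Grossi \cite{GLZ}, Loeffler and Zerbes attach an improved $p$-adic $L$-function $\cL^\flat_{p,\As}(\uPi)$ to a Hida family $\uPi$ of weight $(k+2\kappa,k)$ through $\Pi$. Their main theorem \cite[Theorem 3.10]{LZ} says that it has a pole at $\kappa=0$ if and only if $\Pi$ is distinguished. An analogue for $\GSp_4\times\GL_2$ has since been given in \cite{GOR}.

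It follows quickly from the construction that the residue is a period, so the substance of the theorem is the test-vector property. The proof in \cite{LZ} uses four results for this: the Rankin--Selberg integral for the imprimitive Asai $L$-function; Kronecker's limit formula; the location of the zeros of the factors relating the imprimitive and primitive $L$-functions \cite[Proposition 5.1.3]{LLZ}; and Theorem \ref{thm:flicker}. One could instead work locally, and quote the theorem of Anandavardhanan--Matringe \cite[Theorem 1.1]{AM} that newvectors are test vectors at non-split primes. That route needs local multiplicity one \cite{Fli91} and Ok's theorem on mirabolic invariance \cite{Ok} to write the invariant functional as an integral, together with a convergence result and explicit formulae for Whittaker functions to evaluate it.

This note proves the theorem of Loeffler--Zerbes (Theorem \ref{thm:main} below) without any of these results. At a split place, an invariant functional is a perfect pairing, and the test-vector property is linear algebra. At a non-split prime, we look at its values $A$ on the newvector and $B$ on one unipotent translate of the newvector. Uniqueness of Whittaker functionals shows that $A$ and $B$ are not both zero, and a Hecke operator shows that $B$ is a multiple of $A$. Hence $A\ne0$. The argument is the same for inert and ramified primes, including $2$, and involves no zeta integrals or bounds for Hecke eigenvalues. It also gives the twisted form of the theorem (\S\ref{sec:twist}). Unlike the two earlier routes, it does not express the period as an $L$-value.

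The contribution here is the argument of \S\ref{sec:period}; the non-vanishing at non-split primes is, as a statement, the case $n=2$ of the result of \cite{AM}. The residue calculation of \S\ref{sec:padic} follows \cite{LZ}, and its idea goes back to Hida's work on Rankin convolutions \cite{Hid88}.

\section{Period integrals and test vectors}\label{sec:period}

\subsection{Setup}

Write $\cO_F=\ZZ\oplus\ZZ\theta$, and set $n(x)=\stbt{1}{x}{0}{1}$ and $a(t)=\stbt{t}{0}{0}{1}$. Let $\Pi$ be the unitary cuspidal representation, with central character of finite order, generated by a holomorphic newform of level $\fN$ and weight $(k,k)$, where $k\ge2$. For $\phi\in\Pi$ put
\[ P(\phi)=\int_{\RR_{>0}\GL_2(\QQ)\backslash\GL_2(\AA)}\phi(h)\,\mathrm{d}h. \]
Integrating first over the centre shows that $\Pi$ is distinguished if and only if $P\ne0$. By continuity we may work with the vectors finite under the maximal compact subgroup. We write $\Pi=\bigotimes'_v\Pi_v$, where $v$ runs over the places \emph{of $\QQ$}; thus $\Pi_v=\pi_1\otimes\pi_2$ if $v$ splits in $F$.

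We use two classical facts. Let $L/\Ql$ be a finite extension with uniformiser $\varpi$, let $\psi_L$ be a character of $L$ trivial on $\cO_L$ but not on $\varpi^{-1}\cO_L$, and let $\pi$ be an infinite-dimensional irreducible smooth representation of $\GL_2(L)$. Let $K_1(\varpi^m)\subseteq\GL_2(\cO_L)$ be the subgroup with bottom row $(0,1)$ modulo $\varpi^m$.
\begin{enumerate}[(F1)]
 \item The \emph{Whittaker functionals}, that is, the linear forms $W$ on $\pi$ with $W(n(x)w)=\psi_L(x)W(w)$, form a line \cite[Theorem 2.14]{JL}.
 \item There is a least $m\ge0$ for which $K_1(\varpi^m)$ has non-zero invariants in $\pi$. These invariants form a line, whose generators are the \emph{newvectors}, and a non-zero Whittaker functional does not vanish on them. If $m=0$ and $w$ is a newvector, then $w$ and $\stbt{1}{0}{0}{\varpi}w$ are a basis of the invariants of the upper-triangular Iwahori subgroup $I$. See \cite{Cas, Sch}.
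\end{enumerate}
The assertions about Whittaker functionals pass to tensor products, so they hold for $\Pi_\ell$ at every prime $\ell$. When $L=\Ql$, we write $U=[I\stbt{\ell}{0}{0}{1}I]$ and $U^t=[I\stbt{1}{0}{0}{\ell}I]$.

\begin{definition}\label{def:std}
 A non-zero vector $\phi_v\in\Pi_v$ is \emph{standard} in each of the following cases:
 \begin{enumerate}[(a)]
  \item $v=\infty$, and $\phi_v$ has weight $(-k,k)$ under $\mathrm{SO}(2)\times\mathrm{SO}(2)$;
  \item $v$ is finite, and $\phi_v$ is a newvector;
  \item $v$ is a split prime coprime to $\fN$, and $\phi_v=w_1\otimes w_2$, where $w_1\in\pi_1^I$ is an eigenvector for $U$ or for $U^t$, and $w_2$ is a newvector.
 \end{enumerate}
 A pure tensor in $\Pi$ is standard if all its factors are.
\end{definition}

Case (c) accounts for the stabilisation at $p$ in \S\ref{sec:padic}. We call a functional on $\Pi_v$ \emph{invariant} if it is invariant under $\GL_2(\QQ_v)$, or under the diagonal $(\mathfrak{gl}_2,\mathrm{O}(2))$ when $v=\infty$. The next three lemmas are local: they use only that the factors of $\Pi_v$ are irreducible and infinite-dimensional, and are discrete series of weight $k$ if $v=\infty$.

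\subsection{Split places}

\begin{lemma}\label{lem:split}
 Let $v$ be $\infty$ or a split prime. A non-zero invariant functional $\lambda$ on $\Pi_v$ is non-zero on every standard vector.
\end{lemma}

\begin{proof}
 View $\lambda$ as a pairing of $\pi_1$ with $\pi_2$. Its left and right kernels are proper subrepresentations, so they are zero. We take the cases of Definition \ref{def:std} in turn.

 (a) A vector of weight $-k$ in $\pi_1$ is orthogonal to all weights of $\pi_2$ other than $k$. So it pairs non-trivially with the weight $k$ space, which is a line.

 (b) For any open compact subgroup $J\subset\GL_2(\QQ_v)$, averaging over $J$ shows that $\pi_1^J$ and $\pi_2^J$ are in perfect duality. Taking $J=K_1(v^m)$ for each $m$, we see that $\pi_1$ and $\pi_2$ have the same conductor and that their newvectors pair non-trivially.

 (c) Take $J=I$. The orthogonal complement of $w_1$ in the plane $\pi_2^I$ is a line. The adjoint of $[IgI]$ is $[Ig^{-1}I]$, so $U$ and $U^t$ are adjoint up to non-zero scalars, and this line is stable under one of them. On the other hand, if $d=\stbt{1}{0}{0}{v}$ and $T$ is the spherical Hecke operator, then
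 \[ U^tw_2=v\cdot dw_2,\qquad Uw_2=Tw_2-dw_2. \]
 Since $Tw_2\in\CC w_2$ and $dw_2\notin\CC w_2$, the line $\CC w_2$ is stable under neither. So $w_2$ is not orthogonal to $w_1$.
\end{proof}

\subsection{Non-split primes}

Let $\ell$ be a prime, $E=F\otimes\Ql=\Ql\oplus\Ql\theta$, and $\phi_\ell\in\Pi_\ell$ a newvector. For use in \S\ref{sec:twist}, the first lemma allows a character $\chi$, and allows $\ell$ to split. The main theorem needs only $\chi=1$ and $c=1$.

\begin{lemma}\label{lem:whit}
 Let $\chi$ be a character of $\Ql^\times$ trivial on $1+\ell^c\Zl$, where $c\ge1$. Let $\lambda$ be a non-zero functional on $\Pi_\ell$ with $\lambda(hw)=\chi(\det h)^{-1}\lambda(w)$ for all $h\in\GL_2(\Ql)$. Then $\lambda(n(x\theta)\phi_\ell)\ne0$ for some $x\in\ell^{-c}\Zl$.
\end{lemma}

\begin{proof}
 Choose a character $\psi$ of $\Ql$ with kernel $\Zl$, and set $\psi_E(y+x\theta)=\psi(x)$. An element $z\in E$ lies in $\cO_E$ if and only if $\psi_E(z)=\psi_E(z\theta)=1$, so $\psi_E$ has the conductor required in (F2).

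 For $w\in\Pi_\ell$, define a locally constant function on $\Ql$ by $f_w(x)=\lambda(n(x\theta)w)$. For $y,z\in\Ql$ and $t\in\Ql^\times$ we have
 \begin{equation}\label{eq:equiv}
  f_{n(y+z\theta)w}(x)=f_w(x+z),\qquad f_{a(t)w}(tx)=\chi(t)^{-1}f_w(x).
 \end{equation}
 Each $w$ is fixed by $a(1+\ell^r\Zl)$ for some $r\ge c$, and the second identity then gives
 \begin{equation}\label{eq:far}
  f_w(x+z)=f_w(x)\quad\text{whenever } |x|\ge\ell^r|z|.
 \end{equation}
 Hence the integrand in
 \[ W(w)=\int_{\Ql}\big(f_w(x+\tfrac1\ell)-f_w(x)\big)\,\psi(-x)\,\mathrm{d}x \]
 has compact support. By the first identity in \eqref{eq:equiv}, $W$ is a Whittaker functional for $\psi_E$.

 We claim that $W\ne0$. First, $\lambda$ is not fixed by $n(E)$. If it were, it would be fixed by the group generated by $n(E)$ and $\SL_2(\Ql)$, which is $\SL_2(E)$. But the vectors $gw-w$ with $g\in\SL_2(E)$ span a subrepresentation of $\Pi_\ell$, which is non-zero by (F1) and so is all of $\Pi_\ell$. This would force $\lambda=0$.

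 So there is a vector $w=n(z\theta)w_0-w_0$, with $z\in\Ql$, such that $f_w\ne0$. By \eqref{eq:far} applied to $w_0$, the function $f_w$ has compact support. Its Fourier transform $\hat f_w(t)=\int f_w(x)\psi(-tx)\,\mathrm{d}x$ is locally constant and not identically zero, so $\hat f_w(t)\ne0$ for some $t\ne0$. Now \eqref{eq:equiv} gives
 \[ W(a(t)w)=\big(\psi(\tfrac1\ell)-1\big)\,|t|\,\chi(t)^{-1}\hat f_w(t)\ne0, \]
 which proves the claim.

 By (F1) and (F2), it follows that $W(\phi_\ell)\ne0$. For $w=\phi_\ell$ we may take $r=c$ in \eqref{eq:far}, so the integrand defining $W(\phi_\ell)$ vanishes outside $\ell^{-c}\Zl$. As $\frac1\ell\in\ell^{-c}\Zl$, the function $f_{\phi_\ell}$ cannot vanish identically on $\ell^{-c}\Zl$.
\end{proof}

\begin{lemma}\label{lem:nonsplit}
 If $\ell$ is inert or ramified in $F$, and $\lambda$ is a non-zero invariant functional on $\Pi_\ell$, then $\lambda(\phi_\ell)\ne0$.
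\end{lemma}

\begin{proof}
 Put $A=\lambda(\phi_\ell)$ and $B=\lambda(n(\theta/\ell)\phi_\ell)$. Since $n(\cO_E)$ and $a(\Zl^\times)$ fix $\phi_\ell$, equation \eqref{eq:equiv} shows that for $x,y\in\Zl$,
 \begin{equation}\label{eq:AB}
  \lambda\big(n(y+x\theta)a(\ell)\phi_\ell\big)=f_{\phi_\ell}(x/\ell)=
  \begin{cases}A&\text{if }\ell\mid x,\\ B&\text{if }\ell\nmid x.\end{cases}
 \end{equation}
 By Lemma \ref{lem:whit}, $A$ and $B$ are not both zero. So it suffices to show that $A=0$ implies $B=0$.

 Suppose $\Pi_\ell$ is ramified. The Hecke operator $\sum_{z\in\cO_E/\varpi}n(z)a(\varpi)$ preserves the line $\CC\phi_\ell$. Applying it $e$ times, where $\ell\cO_E=\varpi^e\cO_E$, we get $\sum_{z\in\cO_E/\ell}n(z)a(\ell)\phi_\ell=\mu\phi_\ell$ for some $\mu\in\CC$. Then \eqref{eq:AB} gives
 \[ \mu A=\ell A+(\ell^2-\ell)B. \]

 Suppose $\Pi_\ell$ is unramified. For $g\in\GL_2(\cO_E)$, the vector $g\,a(\ell)\phi_\ell$ depends only on the point of $\mathbf{P}^1(\cO_E/\ell)$ defined by the second column of $g$. The sum of these vectors over all points is spherical, so it equals $\mu\phi_\ell$ for some $\mu\in\CC$. The two coordinates of a point are either linearly dependent over $\mathbf{F}_\ell$, or an $\mathbf{F}_\ell$-basis of $\cO_E/\ell$. Accordingly $\GL_2(\Zl)$ has exactly two orbits, those of $(0:1)$ and $(\theta:1)$, represented by $g=1$ and $g=n(\theta)$. If $m>0$ is the size of the second orbit, then \eqref{eq:AB} gives
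 \[ \mu A=(\ell+1)A+mB. \]
 In both cases the coefficient of $B$ is non-zero, as required.
\end{proof}

\begin{remark}
 For relatively cuspidal representations, Offen \cite[Corollary 5.1]{Off} recovers the Whittaker functional by integrating $\lambda$ over $n(E)/n(\Ql)$. Taking a difference, as we did in defining $W$, is an elementary way to regularise this integral for any $\Pi_\ell$; up to a constant, the result is a stable integral in the sense of Lapid--Mao \cite[\S2]{LM}. For a more systematic use of Hecke operators to control unramified Asai periods, see \cite{Gro}.
\end{remark}

\subsection{The global period}

\begin{proposition}\label{prop:test}
 Let $\phi=\bigotimes_v\phi_v\in\Pi$ be standard. Then $\Pi$ is distinguished if and only if $P(\phi)\ne0$.
\end{proposition}

\begin{proof}
 If $P(\phi)\ne0$, then $\Pi$ is distinguished by definition. Conversely, suppose $P\ne0$. Among the pure tensors $\xi=\bigotimes_v\xi_v$ with $P(\xi)\ne0$, choose one for which the finite set $\{v:\xi_v\notin\CC\phi_v\}$ is as small as possible. Suppose $v$ lies in this set. Then $w\mapsto P\big(w\otimes\bigotimes_{v'\ne v}\xi_{v'}\big)$ is a non-zero invariant functional on $\Pi_v$, so it is non-zero on $\phi_v$, by Lemma \ref{lem:split} or Lemma \ref{lem:nonsplit}. Replacing $\xi_v$ by $\phi_v$ contradicts minimality. Hence $\xi$ is a multiple of $\phi$.
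\end{proof}

\section{The pole of the improved $p$-adic $L$-function}\label{sec:padic}

Let $N$ be the positive generator of $\fN\cap\ZZ$, and let $p\nmid N$ be a prime which splits in $F$ as $\pp_1\pp_2$. Fix an isomorphism $\overline{\QQ}_p\cong\CC$ under which $\pp_i$ corresponds to the $i$-th real place. Let $R$ be the ring of integers of a large enough finite extension of $\QQ_p$, and put $\Lambda=R[[\ZZ_p^\times]]$, with universal character $\kappa$ and total ring of fractions $\mathcal{Q}(\Lambda)$. Characters are written additively, so $\kappa=0$ is the trivial character. Let $\cM_{\kappa}(N,\Lambda)$ denote the $\Lambda$-adic modular forms of weight $\kappa$ and tame level $N$.

\subsection{The Eisenstein family}

The ordinary Eisenstein family $\cE^\flat_{1/N}(\kappa)\in\cM_\kappa(N,\Lambda)\otimes_\Lambda\mathcal{Q}(\Lambda)$ (cf.~\cite{Kat}) has $q$-expansion
\[ \zeta_p(1-\kappa)+\sum_{\substack{u,v\in\ZZ\\ uv>0,\ p\nmid u}}u^{\kappa-1}\operatorname{sgn}(u)\,e^{2\pi iv/N}q^{uv}, \]
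where $\zeta_p$ is the Kubota--Leopoldt zeta function. Put $\delta=(1+p)^{2\kappa}-1\in\Lambda$, which has a simple zero at $\kappa=0$.

\begin{lemma}\label{lem:eis}
 The family $\delta\cdot\cE^\flat_{1/N}(2\kappa)$ lies in $\cM_{2\kappa}(N,\Lambda)$, and its specialisation at $\kappa=0$ is a non-zero constant.
\end{lemma}

\begin{proof}
 Recall that $\zeta_p(1-\kappa)$ is a pseudo-measure with a simple pole at $\kappa=0$. So the constant term $\delta\cdot\zeta_p(1-2\kappa)$ lies in $\Lambda$ and is non-zero at $\kappa=0$. All the other coefficients lie in $\delta\Lambda$. Both assertions now follow from the $q$-expansion principle.
\end{proof}

\subsection{The improved $p$-adic $L$-function}

Suppose $\Pi$ is ordinary at $p$. As in \cite[\S3.2]{LZ}, we are given a Hida family $\uPi$ of weight $(k+2\kappa,k)$ through $\Pi$, and a basis $\nu_{\uPi}$ of its eigenspace in coherent cohomology. It is enough that these be defined on a neighbourhood of $0$ in weight space.

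We recall what these data provide \cite[\S7.4]{GLZ}. Let $X$ be the compactified Hilbert modular surface of level $K_1(\fN)\cap K_0(\pp_1)$, with boundary $C$, and let $\iota$ be the natural map to $X$ from the modular curve of level $K_1(N)\cap K_0(p)$. The specialisation $\nu_\Pi$ of $\nu_{\uPi}$ at $0$ is a non-zero $U^t_{\pp_1}$-eigenvector in the $\Pi$-part of $H^1(X,\omega^{(2-k,k)}(-C))$. Its pullback $\iota^*\nu_\Pi$ is a class in $H^1(\Omega^1)$ of the curve, so it pairs with forms of weight $0$ by Serre duality. The pullback $\iota^\star(\nu_{\uPi})$ of the family is a $\Lambda$-linear map from $\cM_{2\kappa}(N,\Lambda)$ to analytic functions of $\kappa$, and it is compatible with specialisation:
\begin{equation}\label{eq:spec}
 \big\langle\iota^\star(\nu_{\uPi}),\cG\big\rangle\big|_{\kappa=0}=\langle\iota^*\nu_\Pi,G\rangle
\end{equation}
whenever $\cG$ specialises at $0$ to a classical form $G$ of level $N$.

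\begin{definition}[{\cite[\S3.2]{LZ}}]
 With $D$ the discriminant of $F$, set
 \[ \cL^\flat_{p,\As}(\uPi)(\kappa)=\tfrac{p+1}{p}\,(\sqrt D)^{-k}\,\big\langle\iota^\star(\nu_{\uPi}),\ \cE^\flat_{1/N}(2\kappa)\big\rangle. \]
\end{definition}

We also need Harris' description of coherent cohomology by automorphic forms \cite{Har1, Har2}, valid at any level. Over $\CC$, the $\Pi$-part of $H^1(X,\omega^{(2-k,k)}(-C))$ is the space of vectors in $\Pi$ which are fixed by the level group and have weight $(-k,k)$ at infinity. This identification respects Hecke operators, up to normalising scalars. Each such vector gives a rapidly decreasing Dolbeault representative of its class, and pullback and Serre duality are computed by restricting and integrating it. Thus, if $\nu$ corresponds to $\phi$, and $G$ is a locally constant function on the modular curve, then
\begin{equation}\label{eq:serre}
 \langle\iota^*\nu,G\rangle\doteq\int_{\RR_{>0}\GL_2(\QQ)\backslash\GL_2(\AA)}\phi(h)G(h)\,\mathrm{d}h,
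\end{equation}
where $\doteq$ denotes equality up to a non-zero constant.

\begin{theorem}[Loeffler--Zerbes]\label{thm:main}
 The function $\cL^\flat_{p,\As}(\uPi)$ has a pole at $\kappa=0$ if and only if $\Pi$ is distinguished. The pole is then simple.
\end{theorem}

\begin{proof}
 Let $\phi\in\Pi$ correspond to $\nu_\Pi$. At infinity, and at every prime of $F$ other than $\pp_1$, the weight and level confine $\phi$ to a line in the local representation. At $\pp_1$ it is an Iwahori-fixed Hecke eigenvector. So $\phi$ is a standard pure tensor, of type (c) at $p$.

 By Lemma \ref{lem:eis}, the function $\delta\cdot\cL^\flat_{p,\As}(\uPi)$ is analytic at $0$. By the same lemma, \eqref{eq:spec} and \eqref{eq:serre},
 \[ \big(\delta\cdot\cL^\flat_{p,\As}(\uPi)\big)\big|_{\kappa=0}\doteq\langle\iota^*\nu_\Pi,1\rangle\doteq P(\phi). \]
 Since $\delta$ has a simple zero, $\cL^\flat_{p,\As}(\uPi)$ has a simple pole at $0$ if $P(\phi)\ne0$, and is regular there otherwise. Now apply Proposition \ref{prop:test}.
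\end{proof}

\begin{remark}
 In \cite[Theorem 3.10]{LZ} the central character of $\Pi$ is assumed trivial; we have not used this. Ordinarity has been used only through the existence of $\uPi$ and $\nu_{\uPi}$.
\end{remark}

\section{Twists by Dirichlet characters}\label{sec:twist}

Let $\chi$ be a Dirichlet character of conductor $M$, viewed as a character of $\AA^\times/\QQ^\times$. Define $P_\chi$ by inserting $\chi(\det h)$ in the integral for $P$; then $\Pi$ is \emph{$\chi$-distinguished} if $P_\chi\ne0$. Let $\gamma\in\GL_2(\AA_F)$ have component $n(\theta/M)$ at the primes dividing $M$, and $1$ elsewhere.

\begin{proposition}\label{prop:twist}
 Let $\phi\in\Pi$ be standard, and new at the primes dividing $M$. Then $\Pi$ is $\chi$-distinguished if and only if $P_\chi(\gamma\phi)\ne0$.
\end{proposition}

\begin{proof}
 By the argument of Proposition \ref{prop:test}, it suffices to show that $\lambda(\gamma_v\phi_v)\ne0$ for every non-zero functional $\lambda$ on $\Pi_v$ which transforms by $\chi_v^{-1}\circ\det$.

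 Suppose $v\nmid M$. Extend $\chi_v$ to a character $\tilde\chi$ of $(F\otimes\QQ_v)^\times$, unramified if $v$ is finite and of finite order if $v=\infty$. Then $\lambda$ is invariant on the twist $\Pi_v\otimes(\tilde\chi\circ\det)$, in which $\phi_v$ is still standard. So Lemma \ref{lem:split} or Lemma \ref{lem:nonsplit} applies.

 Suppose $v=\ell$, and $\ell^c$ exactly divides $M$, with $c\ge1$. By \eqref{eq:equiv}, the function $f=f_{\phi_\ell}$ is $\Zl$-periodic, and $f(tx)=\chi_\ell(t)^{-1}f(x)$ for $t\in\Zl^\times$. Taking a unit $t\equiv1\bmod\ell^{c-1}$ with $\chi_\ell(t)\ne1$ shows that $f$ vanishes on $\ell^{1-c}\Zl$. By Lemma \ref{lem:whit}, $f$ is therefore non-zero at some point of $\ell^{-c}\Zl^\times$, and hence at every point of it. In particular $f(1/M)\ne0$.
\end{proof}

Now take $\uPi$ as in \S\ref{sec:padic}, with $p\nmid M$. The translate $\gamma\nu_{\uPi}$ is fixed by the tame level group $\{g\in K_1(M^2N):\det g\equiv1\bmod M\}$, and $\chi\circ\det$ is a locally constant function on the modular curve of this level. The twisted construction outlined in \cite[\S4]{LZ} can be written, up to normalisation, as
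\[ \cL^\flat_{p,\As}(\uPi,\chi)(\kappa)=\big\langle\iota^\star(\gamma\nu_{\uPi}),\ (\chi\circ\det)\cdot\cE^\flat_{1/M^2N}(2\kappa)\big\rangle; \]
we take this as the definition.

\begin{corollary}
 The function $\cL^\flat_{p,\As}(\uPi,\chi)$ has a pole at $\kappa=0$ if and only if $\Pi$ is $\chi$-distinguished.
\end{corollary}

\begin{proof}
 Let $\phi$ be as in the proof of Theorem \ref{thm:main}. Apply Lemma \ref{lem:eis}, \eqref{eq:spec} and \eqref{eq:serre} at the new tame level, with $G$ a multiple of $\chi\circ\det$. They show that $\delta\cdot\cL^\flat_{p,\As}(\uPi,\chi)$ is analytic at $0$, with value $\doteq P_\chi(\gamma\phi)$. Now apply Proposition \ref{prop:twist}.
\end{proof}

\end{document}
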